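\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

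\title{Quasi-Triangular and Staircase Forms of\\ Regular and Singular Matrix Polynomials\\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anguas, Dopico, Hollister, and Mackey \cite{ADHM} proved that a regular matrix polynomial over a field $\bF$ is spectrally equivalent to a block triangular one of the same degree with diagonal blocks of size at most $k$, the largest degree of an irreducible divisor, provided that some point of $\bF\cup\{\infty\}$ is not an eigenvalue. We remove this proviso, and we extend the theorem to singular and rectangular polynomials while preserving the minimal indices as well. Both results come from a necessary and sufficient condition, valid over every field, for a complete eigenstructure to be realizable with a prescribed staircase pattern of zeros. The condition determines all attainable diagonal block sizes. It also gives the optimal general bound on the lower bandwidth, and the optimal block size for square polynomials of degree $g$ and nullity $p\ge1$, namely $\max\{1,\,\min\{g,\max\{k-1,2p\}\}+1-p\}$.
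\end{abstract}

{\small
\noindent{\bf Key words.} matrix polynomial, triangularization, finite field, minimal indices, rank profile, majorization, inverse problem.

\smallskip
\noindent{\bf AMS subject classification.} 15A18, 15A21, 15A29, 15A54.}

\section{Introduction}\label{sec.intro}

How many zeros can be created below the diagonal of a matrix polynomial without changing its degree or its eigenstructure? For regular quadratic polynomials over the real and complex fields this was studied by Tisseur and Zaballa \cite{TZ}. Taslaman, Tisseur, and Zaballa \cite{TTZ} showed that over an algebraically closed field every $m\times n$ polynomial with $m\le n$ has a triangular form with the same degree and the same finite and infinite elementary divisors, and that $2\times2$ diagonal blocks suffice over the reals. Minimal indices are not among the invariants preserved there. Hessenberg forms of real and complex polynomials with nonsingular leading coefficient appear in \cite{NTTZ}.

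The closest work to ours is that of Anguas, Dopico, Hollister, and Mackey \cite{ADHM}. Call a square matrix \emph{$k$-quasi-triangular} if it is block upper triangular with square diagonal blocks of size at most $k$. Their main result \cite[Theorem~4.9]{ADHM} provides a $k$-quasi-triangular form for a regular polynomial over a field $\bF$, where $k$ is the largest degree of its irreducible divisors. The proof moves the eigenvalue $\infty$ by a M\"obius transformation, and so it assumes that some point of $\bF\cup\{\infty\}$ is not an eigenvalue. Over a finite field this assumption can fail, and that case is left open. Also left open is the question of which block sizes a given polynomial admits, and singular polynomials are not treated.

This paper settles all three matters. Let $P$ be an $m\times n$ polynomial of degree $g$ and rank $r$ over any field, and put $p=n-r$ and $q=m-r$. Each form below has the size, degree, elementary divisors, and minimal indices of $P$.
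\begin{itemize}
\item There is a form whose lower left $r\times r$ corner is regular and $k$-quasi-triangular (Theorem~\ref{thm.QT}). For regular $P$ this is the theorem of \cite{ADHM} without its extra hypothesis.
\item There is a form of lower bandwidth at most
\[
 \beta=\max\bigl\{0,\ m-n,\ \min\{g,\max\{k-1,p+q\}\}-p\bigr\}.
\]
If $P$ is square and singular, this form is $(\beta+1)$-quasi-triangular (Theorem~\ref{thm.band}). Both bounds are optimal for all $g,k,p,q$ (Theorem~\ref{thm.sharp}).
\item For each individual $P$, a system of inequalities decides exactly which staircase patterns of zeros can be attained (Theorem~\ref{thm.real} and Corollary~\ref{cor.stair}). For regular $P$ it reduces to a simple description of all attainable block sizes (Theorem~\ref{thm.sizes}).
\end{itemize}
With no zeros prescribed, the existence of a polynomial with given complete eigenstructure is due to De Ter\'an, Dopico, and Van Dooren \cite{DDV} for infinite fields, and to Amparan, Baraga\~na, Marcaida, and Roca \cite{ABMR} for all fields. A refinement in a different direction, which prescribes the minimal indices of the row and column spaces, is given in \cite{BDMR}. Our proofs do not use these results.

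The paper is arranged as follows. Section~\ref{sec.pre} fixes the terminology. Section~\ref{sec.real} proves the realization theorem on which everything else rests. The problem is solved at one prime at a time, with $\infty$ treated like any other prime, and the local solutions are then glued together. The local step starts from Marques de S\'a's description of the diagonals of triangular matrices \cite{Sa}, and adapts the factorization along reduced words that D\k{a}browski and Reeder \cite{DR} used for invertible $p$-adic matrices. The gluing step is a matrix version of the classical splitting of extensions of line bundles on the projective line. Section~\ref{sec.QT} derives the quasi-triangular and banded forms, using two combinatorial ideas from \cite{ADHM}. Section~\ref{sec.sizes} proves sharpness and characterizes the block sizes.

\section{Preliminaries}\label{sec.pre}

Throughout, $\bF$ is an arbitrary field, $\bK=\bF(\la)$, and $\bN$ contains $0$. A \emph{prime} $\chi$ is either a monic irreducible polynomial or the symbol $\infty$, and $\deg\infty=1$. Let $\nu_\chi$ be the valuation of $\bK$ at $\chi$, so that $\nu_\infty(a)=-\deg a$, and let $\cO_\chi=\{a\in\bK:\nu_\chi(a)\ge0\}$. For $a\neq0$ we have
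\begin{equation}\label{eq.sum}
 \sum_\chi \deg\chi\cdot\nu_\chi(a)=0 .
\end{equation}
``Almost all'' means all but finitely many.

A matrix of rank $r$ over $\cO_\chi$ has a Smith form over that ring. The valuations of its $r$ nonzero diagonal entries, in nondecreasing order, are the \emph{partial multiplicities} of the matrix. Fix $g\in\bN$. For a matrix $P$ over $\bK$ put
\[
 P_\chi=P\quad(\chi\ne\infty),\qquad P_\infty=\la^{-g}P .
\]
Then $P$ is a polynomial of \emph{grade} $g$, that is, of degree at most $g$, exactly when each $P_\chi$ has entries in $\cO_\chi$. In that case the partial multiplicities $\alpha_\chi\in\bN^r$ of $P_\chi$ are the usual partial multiplicities of $P$ at $\chi$, including at $\chi=\infty$.

A \emph{minimal basis} of a subspace of $\bK^n$ is a polynomial basis with the least sum of degrees, and these degrees are the \emph{minimal indices} of the subspace \cite{Forney}. If $P$ is $m\times n$ of rank $r\ge1$, we always write
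\[
 p=n-r,\qquad q=m-r,
\]
and we denote by $\eps_1\le\dots\le\eps_p$ and $\eta_1\le\dots\le\eta_q$ the minimal indices of its right and left null spaces. The Index Sum Theorem \cite[Theorem~6.5]{DDM} states that
\begin{equation}\label{eq.index}
 \sum_\chi\deg\chi\sum_{i=1}^r\alpha_{\chi,i}+\sum_{l=1}^p\eps_l+\sum_{l=1}^q\eta_l=rg .
\end{equation}

\begin{definition}
\emph{Structural data} consist of integers $m,n\ge r\ge1$ and $g\ge0$, and of nondecreasing vectors $\alpha_\chi\in\bN^r$ (almost all zero), $\eps\in\bN^p$, and $\eta\in\bN^q$ that satisfy \eqref{eq.index}. We write $P\approx Q$ if $P$ and $Q$ have the same structural data. We let $k$ denote the largest degree of a prime with $\alpha_\chi\ne0$, and put $k=1$ if there is no such prime.
\end{definition}

The first entry of $\alpha_\infty$ is $g-\deg P$, so $P\approx Q$ implies $\deg P=\deg Q$. For regular polynomials of the same size and grade, $\approx$ is the spectral equivalence used in \cite{ADHM}.

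For a matrix $Z$ of full rank, let $\nu_\chi(Z)$ be the least valuation of a maximal minor. This number does not change when $Z$ is multiplied by a matrix invertible over $\cO_\chi$. The \emph{height} of a subspace $\cV\subseteq\bK^n$ with basis matrix $Z$ is
\[
 h(\cV)=-\sum_\chi\deg\chi\cdot\nu_\chi(Z).
\]
By \eqref{eq.sum} it is independent of $Z$. If $Z$ is a basis of the $\bF[\la]$-module $\cV\cap\bF[\la]^n$, then $h(\cV)$ is the largest degree of a maximal minor of $Z$. It is therefore at most the sum of the column degrees, with equality exactly when the leading coefficient vectors of the columns are independent. By Forney's theorem \cite{Forney}, the module bases with this last property are precisely the minimal bases. Hence $h(\cV)$ is the sum of the minimal indices of $\cV$.

\begin{lemma}[Heights and minimal indices]\label{lem.height}
Let $\cV_1\subset\dots\subset\cV_p=\cV$ be subspaces of $\bK^n$ with $\dim\cV_a=a$.
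\begin{enumerate}
\item[\rm(a)] If $\cV$ has minimal indices $\eps_1\le\dots\le\eps_p$, then $h(\cV_a)\ge\eps_1+\dots+\eps_a$.
\item[\rm(b)] If $h(\cV_a)=e_1+\dots+e_a$ for all $a$, where $e_1\le\dots\le e_p$, then $\cV$ has minimal indices $e_1,\dots,e_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A polynomial vector in $\cV$ of degree less than $\eps_l$ lies in the span of the first $l-1$ vectors of a minimal basis of $\cV$. So the $l$th smallest minimal index of $\cV_a$ is at least $\eps_l$.

(b) By induction, let $z_1,\dots,z_{a-1}$ be a minimal basis of $\cV_{a-1}$ with degrees $e_1,\dots,e_{a-1}$. The quotient of $\cV_a\cap\bF[\la]^n$ by $\cV_{a-1}\cap\bF[\la]^n$ is free of rank one. Hence some $z$ completes these vectors to a basis of the larger module, and we take $z$ of least degree. Since $h(\cV_a)\le e_1+\dots+e_{a-1}+\deg z$, we have $\deg z\ge e_a\ge e_l$ for $l<a$. If the leading coefficient of $z$ were a combination of those of the $z_l$, subtracting multiples of the vectors $\la^{\deg z-e_l}z_l$ would lower $\deg z$. Thus the completed basis is minimal, and $\deg z=e_a$.
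\end{proof}

For integer vectors of length $r$, we write $t\preceq\alpha$ ($t$ is \emph{majorized} by $\alpha$) if for each $l$ the sum of the $l$ smallest entries of $t$ is at least the corresponding sum for $\alpha$, with equality for $l=r$. By Muirhead's theorem \cite{MOA}, this holds if and only if $t$ arises from $\alpha$ by permutations and \emph{unit transfers}, each of which moves $1$ from an entry to a strictly smaller entry. In particular, an integer vector whose entries differ by at most $1$ is majorized by every integer vector with the same sum.

\begin{definition}\label{def.adm}
A vector $\delta\in\bN^r$ is \emph{admissible} for given structural data if
\[
 \delta=\sum_\chi\deg\chi\cdot t_\chi\quad\text{for some }t_\chi\in\bN^r\text{ with }t_\chi\preceq\alpha_\chi .
\]
The numbers $\sigma_i=g-\delta_i$ are its \emph{surpluses}.
\end{definition}

Admissibility does not depend on the order of the entries. By \eqref{eq.index},
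\begin{equation}\label{eq.surplus}
 \sum_i\sigma_i=\sum_l\eps_l+\sum_l\eta_l\ \ge 0 .
\end{equation}

Finally we recall the Bruhat decomposition. By Gaussian elimination, every $m\times n$ matrix $M$ of rank $r$ over $\bK$ can be written as
\begin{equation}\label{eq.bruhat}
 M=UDV ,
\end{equation}
where $U,V$ are unit upper triangular and $D$ has $r$ nonzero entries, in distinct rows and columns. The positions of these entries are the \emph{pivots}. A \emph{lower left rectangle} consists of the rows $\ge i$ and the columns $\le j$, for some $i,j$. On each such rectangle, $M$ and $D$ have the same rank, and also the same minor in the rows and columns of the pivots lying in the rectangle. Therefore $D$ is unique, and
\begin{equation}\label{eq.zero}
 \text{$M$ vanishes on a lower left rectangle if and only if it contains no pivot.}
\end{equation}
The $0$--$1$ matrix $\Pi$ with ones at the pivots is the \emph{rank profile} of $M$. Up to reversing the rows, it is the rank profile matrix of \cite{DPS}. Multiplication by invertible upper triangular matrices does not change it.

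\section{Realization of structural data with a prescribed rank profile}\label{sec.real}

Let $\Pi$ be an $m\times n$ matrix of zeros and ones with $r$ pivots, in distinct rows and columns. Rows and columns without a pivot are called \emph{free}. We number the free columns from the left, $j_1<\dots<j_p$, and the free rows from the bottom, $i_1>\dots>i_q$.

Form a directed graph whose \emph{nodes} are the pivots, the free columns, and the free rows. From a pivot $\pi$ there is an \emph{arc} to
\begin{itemize}
\item every pivot that lies both above and to the right of $\pi$,
\item every free column to the right of $\pi$, and
\item every free row above $\pi$.
\end{itemize}
There are no other arcs. A \emph{flow} $x$ assigns a natural number to each arc, and $\partial x(\omega)$ is the outflow minus the inflow at the node $\omega$. Vectors indexed by the pivots are extended by zero to the other nodes.

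A set $S$ of pivots is \emph{closed} if every arc that ends in $S$ starts in $S$. Let $a(S)$ be the number of free columns such that all pivots to their left belong to $S$. Let $b(S)$ be the number of free rows such that all pivots below them belong to $S$.

\begin{theorem}[Realization with Prescribed Rank Profile]\label{thm.real}
For structural data over an arbitrary field $\bF$, and for $\Pi$ as above, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Some matrix polynomial over $\bF$ has these structural data and rank profile $\Pi$.
\item[\rm(b)] There are an admissible vector $\delta$, indexed by the pivots, and a flow $x$ with
\[
 \partial x(\pi)=g-\delta_\pi,\qquad \partial x(j_l)=-\eps_l,\qquad \partial x(i_l)=-\eta_l
\]
at all pivots $\pi$, free columns $j_l$, and free rows $i_l$.
\item[\rm(c)] There is an admissible vector $\delta$, indexed by the pivots, such that every closed set $S$ satisfies
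\begin{equation}\label{eq.main}
 \sum_{\pi\in S}(g-\delta_\pi)\ \ge\ (\eps_1+\dots+\eps_{a(S)})+(\eta_1+\dots+\eta_{b(S)}).
\end{equation}
\end{enumerate}
\end{theorem}

Informally, each pivot has a budget of $g$ units of degree and spends $\delta_\pi$ of them on elementary divisors. It can pass units along its arcs, either to cover the deficit of another pivot or to build a minimal index.

The proof takes the rest of this section. We first attach to a matrix, at each prime, one integer weight for each node. We then determine which weights are possible at a single prime. Finally we show that the choices made at different primes are tied together only by \eqref{eq.sum}.

\subsection{Weights and the exchange lemma}

In this subsection we fix a prime and drop it from the notation, and $\tau\in\cO$ is an element of valuation $1$. Let $M=UDV$ be as in \eqref{eq.bruhat}, with rank profile $\Pi$, and let $d_\pi$ be the entry of $D$ at the pivot $\pi$. Put
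\[
 z_l=V^{-1}e_{j_l},\qquad y_l=e_{i_l}^TU^{-1}.
\]
Then $z_l$ is a right null vector of $M$ whose last nonzero entry is a $1$ in position $j_l$. The columns of $Z_a=[z_1\ \cdots\ z_a]$ form a basis of the space $\cV_a$ of right null vectors supported in positions $\le j_a$. These properties determine $Z_a$ up to a unit triangular factor, so $\nu(Z_a)$ depends only on the right null space of $M$. In the same way, the matrix $Y_b$ with rows $y_1,\dots,y_b$ gives a basis of the space $\cU_b$ of left null vectors supported in positions $\ge i_b$.

The \emph{weight vector} $w$ of $M$ is defined by
\[
 w(\pi)=\nu(d_\pi),\qquad w(j_l)=\nu(Z_l)-\nu(Z_{l-1}),\qquad w(i_l)=\nu(Y_l)-\nu(Y_{l-1}),
\]
where $\nu(Z_0)=\nu(Y_0)=0$. Two invariance properties will be used.
\begin{itemize}
\item The weights of $AMB$ equal those of $M$ if $A,B$ are upper triangular and invertible over $\cO$. Indeed, up to unit scalars, $d_\pi,z_l,y_l$ are replaced by $d_\pi,B^{-1}z_l,y_lA^{-1}$.
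\item Reflection in the antidiagonal, which transposes a matrix and reverses the order of its rows and columns, preserves upper triangularity. It therefore preserves arcs and weights, while interchanging free rows and free columns.
\end{itemize}
Let $\cW(\Pi,\alpha)$ be the set of weight vectors of all matrices over $\cO$ with rank profile $\Pi$ and partial multiplicities $\alpha$.

\begin{lemma}[Exchange Lemma]\label{lem.exchange}
Suppose that row $i+1$ of $\Pi$ contains a pivot $\pi$, and that row $i$ either contains a pivot $\omega$ to the right of $\pi$ or is a free row $\omega$. Let $\Pi'$ be obtained by exchanging these two rows, and identify the nodes of $\Pi$ and $\Pi'$ accordingly. Then
\[
 \cW(\Pi,\alpha)=\cW(\Pi',\alpha)+\bN\,(e_\pi-e_\omega).
\]
The same holds for the exchange of a column containing a pivot $\pi$ with a free column $\omega$ immediately to its right.
\end{lemma}

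\begin{proof}
The column statement follows from the row statement by reflection. Let $E(u)$ and $L(c)$ be the matrices $\sm{1&u\\0&1}$ and $\sm{1&0\\c&1}$, embedded in $I_m$ at rows and columns $i,i+1$. Let $\cN$ be the group of unit upper triangular matrices whose $(i,i+1)$ entry is zero. Conjugation by $E(u)$ or $L(c)$ preserves $\cN$, and every unit upper triangular matrix has the form $NE(u)$ with $N\in\cN$. Below we display only rows $i,i+1$ and the columns of $\pi$ and $\omega$. If $\omega$ is a free row, put $d_\omega=0$ and ignore the second column.

Let $M'=NE(u)D'V$ have profile $\Pi'$, where $D'$ is displayed as $\diag(d_\pi,d_\omega)$. The effect of $E(u)$ on $D'$ is that of adding a multiple of a column to a later column. It can be absorbed in $V$, so we may assume $M'=ND'V$. For nonzero $c\in\cO$ let $M=L(c)M'$, which has the same partial multiplicities as $M'$. We have $M=\bigl(L(c)NL(c)^{-1}\bigr)L(c)D'V$, and
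\[
 \bm{d_\pi&0\\ cd_\pi&d_\omega}
 =\bm{1&1/c\\0&1}\bm{0&-d_\omega/c\\ cd_\pi&0}\bm{1&d_\omega/(cd_\pi)\\0&1}.
\]
Thus $M$ has profile $\Pi$. The weight of $\pi$ has increased by $\nu(c)$, and if $\omega$ is a pivot, its weight has decreased by $\nu(c)$. The other pivot entries and the right null space are unchanged.

The left factor of $M$ is $U=L(c)NL(c)^{-1}E(1/c)$, and so
\[
 U^{-1}=E(-1/c)L(c)\,N^{-1}L(c)^{-1},\qquad
 \bm{1&-1/c\\0&1}\bm{1&0\\c&1}=\bm{0&-1/c\\c&1}.
\]
Hence the left null vectors of $M$ and $M'$ satisfy $y_l=y'_lL(c)^{-1}$, except that there is an additional factor $-1/c$ when the $l$th free row is $\omega$. Since $L(c)$ is invertible over $\cO$, we conclude in all cases that
\begin{equation}\label{eq.exch}
 w=w'+\nu(c)(e_\pi-e_\omega).
\end{equation}
Taking $c=1,\tau,\tau^2,\dots$ proves the inclusion $\supseteq$.

Conversely, let $M=NE(u)DV$ be a matrix over $\cO$ with profile $\Pi$, where $D$ is displayed as $\sm{0&d_\omega\\ d_\pi&0}$. Multiplying on the left by $E(1)$ changes $u$ to $u+1$ and preserves the weights and partial multiplicities. So we may assume that $u\ne0$ and $\nu(u)\le0$. Then $c=1/u\in\cO$, and $L(-c)E(u)D$ is displayed as
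\[
 \bm{ud_\pi&d_\omega\\0&-cd_\omega}.
\]
It follows that $M'=L(-c)M$ has profile $\Pi'$. As $M=L(c)M'$, equation \eqref{eq.exch} gives the inclusion $\subseteq$.
\end{proof}

\begin{prop}[Local Realization]\label{prop.local}
The set $\cW(\Pi,\alpha)$ consists of the vectors $t+\partial x$, where $t\preceq\alpha$ is an integer vector indexed by the pivots and $x$ is a flow.
\end{prop}

\begin{proof}
An exchange as in Lemma~\ref{lem.exchange} deletes the arc from $\pi$ to $\omega$ and changes no other arc. By induction on the number of arcs, it suffices to treat a profile that admits no such exchange. In that profile the free rows come last, the free columns come first, and the pivots descend from left to right. There are no arcs, and by \eqref{eq.zero} the matrices with this profile are the matrices $\sm{0&T\\0&0}$ with $T$ nonsingular, upper triangular, and $r\times r$. The free nodes have weight zero, and the weights $t$ of the pivots are the valuations of the diagonal entries of $T$.

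It remains to see that the possible $t$ are those with $t\preceq\alpha$. This is the local case of the result of \cite{Sa}, and we recall the argument. Every $l\times l$ principal minor of $T$ has valuation at least $\alpha_1+\dots+\alpha_l$, with equality for $l=r$. Hence $t\preceq\alpha$.

For the converse, start from $T=\diag(\tau^{\alpha_1},\dots,\tau^{\alpha_r})$. At any stage, consider the $2\times2$ block in rows and columns $i,i+1$, and let $\gamma$ be the least valuation of its entries. If $t'+t''=t_i+t_{i+1}$ and $t',t''\ge\min\{t_i,t_{i+1}\}$, the block has the same partial multiplicities as $\sm{\tau^{t'}&\tau^\gamma\\0&\tau^{t''}}$, and is therefore equivalent to it over $\cO$. Applied to $T$, this equivalence preserves triangularity and the other diagonal entries. So we can perform interchanges and unit transfers at adjacent positions, and Muirhead's theorem yields every $t\preceq\alpha$.
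\end{proof}

\subsection{A gluing lemma}

The next lemma takes the place of the M\"obius transformations in \cite{ADHM}. It needs no point outside the spectrum.

\begin{lemma}[Gluing Lemma]\label{lem.glue}
For each prime $\chi$, let $M_\chi$ be a matrix over $\cO_\chi$ with rank profile $\Pi$ and weight vector $w_\chi$ at $\chi$. Suppose that $M_\chi=\Pi$ for almost all $\chi$, and that $\sum_\chi\deg\chi\cdot w_\chi(\pi)=g$ for every pivot $\pi$. Then there is a matrix polynomial $Q$ of grade $g$ such that, for every $\chi$,
\[
 Q_\chi=A_\chi M_\chi B_\chi
\]
with $A_\chi,B_\chi$ upper triangular and invertible over $\cO_\chi$.
\end{lemma}

\begin{proof}
We begin with a claim. \emph{Let $U_\chi$ be invertible upper triangular matrices over $\bK$, almost all equal to $I$, such that $\sum_\chi\deg\chi\cdot\nu_\chi\bigl((U_\chi)_{ii}\bigr)=0$ for each $i$. Then there is an invertible upper triangular $U$ over $\bK$ such that every $U_\chi U^{-1}$ is invertible over $\cO_\chi$.}

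Let $\Delta$ be the diagonal matrix with $\Delta_{ii}=\prod_{\chi\ne\infty}\chi^{\nu_\chi((U_\chi)_{ii})}$. The diagonal entries of $W_\chi=U_\chi\Delta^{-1}$ are units of $\cO_\chi$. For $\chi=\infty$ this follows from the hypothesis and \eqref{eq.sum}. Almost all $W_\chi$ are diagonal.

Given $a_\chi\in\bK$, almost all zero, there is an $a\in\bK$ with $a-a_\chi\in\cO_\chi$ for all $\chi$. Indeed, add the polynomial part of $a_\infty$ and the $\chi$-parts of the partial fraction expansions of the other $a_\chi$. We can therefore choose the entries of a unit upper triangular matrix $Y$, moving up each column, so that for $i<j$ and all $\chi$,
\[
 Y_{ij}+(W_\chi)_{ii}^{-1}\sum_{i<l\le j}(W_\chi)_{il}Y_{lj}\in\cO_\chi .
\]
Then $W_\chi Y$ is upper triangular over $\cO_\chi$ with units on its diagonal, and $U=Y^{-1}\Delta$ proves the claim.

Now put $N_\chi=M_\chi$ for $\chi\ne\infty$, and $N_\infty=\la^gM_\infty$. Write $N_\chi=U_\chi\Pi V_\chi$, where $V_\chi$ is unit upper triangular, and $U_\chi$ is upper triangular with the pivot entries of $N_\chi$ on the diagonal in the pivot rows and with $1$ on the diagonal in the free rows. Take $U_\chi=I$ and $V_\chi=I$ for almost all $\chi$. Since $\nu_\infty(\la^g)=-g$, the $U_\chi$ satisfy the hypothesis of the claim.

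The claim and its reflection give upper triangular $U$ and $V$ such that $A_\chi=UU_\chi^{-1}$ and $B_\chi=V_\chi^{-1}V$ are invertible over $\cO_\chi$ for all $\chi$. The matrix $Q=U\Pi V$ equals $A_\chi N_\chi B_\chi$ for every $\chi$. Thus $Q_\chi=A_\chi M_\chi B_\chi$ has entries in $\cO_\chi$ for every $\chi$, so $Q$ is a polynomial of grade $g$.
\end{proof}

\subsection{Proof of the realization theorem}

Let $Q$ be a polynomial of grade $g$ with profile $\Pi$. Let $w_\chi$ be the weight vector of $Q_\chi$ at $\chi$, and put $w=\sum_\chi\deg\chi\cdot w_\chi$. Almost all terms vanish. By \eqref{eq.sum} and the definition of height,
\begin{equation}\label{eq.global}
 w(\pi)=g,\qquad \sum_{l\le a}w(j_l)=-h(\cV_a),\qquad \sum_{l\le b}w(i_l)=-h(\cU_b).
\end{equation}
For a closed set $S$, let $\widehat S$ consist of $S$ together with the free nodes all of whose incoming arcs start in $S$. These free nodes are $j_1,\dots,j_{a(S)}$ and $i_1,\dots,i_{b(S)}$. No arc enters $\widehat S$ from outside.

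\begin{proof}[Proof of Theorem~\ref{thm.real}]
(a)$\Rightarrow$(c). Let $Q$ be the given polynomial. By Proposition~\ref{prop.local}, $w_\chi=t_\chi+\partial x_\chi$ with $t_\chi\preceq\alpha_\chi$, and we may take almost all $t_\chi$ and $x_\chi$ to be zero. Summing gives $w=\delta+\partial x$, with $\delta$ admissible and $x$ a flow. The sum of $\partial x$ over $\widehat S$ is nonnegative. Hence, by \eqref{eq.global},
\[
 g|S|-h(\cV_{a(S)})-h(\cU_{b(S)})\ \ge\ \sum_{\pi\in S}\delta_\pi ,
\]
where the zero subspace has height $0$. Lemma~\ref{lem.height}(a) now gives \eqref{eq.main}.

(c)$\Rightarrow$(b). We use Gale's theorem \cite{Gale}: in a finite directed graph with unbounded capacities, an integer vector $f$ with sum zero equals $\partial x$ for a flow $x$ if and only if $f$ has nonnegative sum over every set of nodes that no arc enters from outside. Let $f$ be the vector of values prescribed in (b). Its sum is zero by \eqref{eq.surplus}. If no arc enters the set $X$, then the pivots in $X$ form a closed set $S$, and $S\subseteq X\subseteq\widehat S$. Since $f\le0$ at free nodes, the sum of $f$ over $X$ is at least its sum over $\widehat S$. That sum is nonnegative by \eqref{eq.main}.

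(b)$\Rightarrow$(a). Write $\delta=\sum_\chi\deg\chi\cdot t_\chi$ with $t_\chi\preceq\alpha_\chi$. By Proposition~\ref{prop.local}, choose matrices $M_\chi$ over $\cO_\chi$ with profile $\Pi$, partial multiplicities $\alpha_\chi$, and weights
\[
 w_\chi=t_\chi\quad(\chi\ne\infty),\qquad w_\infty=t_\infty+\partial x .
\]
When $\chi\ne\infty$ and $\alpha_\chi=0$, take $M_\chi=\Pi$. We have $\sum_\chi\deg\chi\cdot w_\chi=\delta+\partial x$, and this vector equals $g$ at every pivot. Lemma~\ref{lem.glue} gives a polynomial $Q$ of grade $g$ and profile $\Pi$, with partial multiplicities $\alpha_\chi$ and weights $w_\chi$ at every prime. By \eqref{eq.global},
\[
 h(\cV_a)=\eps_1+\dots+\eps_a,\qquad h(\cU_b)=\eta_1+\dots+\eta_b
\]
for all $a$ and $b$. Lemma~\ref{lem.height}(b) shows that the minimal indices of $Q$ are $\eps$ and $\eta$.
\end{proof}

A \emph{staircase} is a union of lower left rectangles. The zeros required of a triangular, Hessenberg, or block upper triangular matrix form a staircase, and the blocks need not be square. Combining the theorem with \eqref{eq.zero} decides every reduction problem of this kind.

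\begin{coro}[Staircase Forms]\label{cor.stair}
Let $P$ be a nonzero matrix polynomial over any field. Some $Q\approx P$ vanishes on a given staircase if and only if condition {\rm(c)} of Theorem~\ref{thm.real} holds for the data of $P$ and some $\Pi$ with no pivot in that staircase.
\end{coro}

\section{Quasi-triangularization of arbitrary matrix polynomials}\label{sec.QT}

To obtain forms that exist for every polynomial, we choose an admissible vector that is as flat as possible, and then place the pivots to suit it.

\subsection{Balanced degree vectors}

The following lemma combines the arguments of \cite[Lemmas~3.11 and~3.15]{ADHM}, with a small addition to allow a positive total surplus.

\begin{lemma}\label{lem.balanced}
All structural data have an admissible vector whose surpluses satisfy the following.
\begin{enumerate}
\item[\rm(a)] If some surplus is negative, then every surplus is at most $k-1$.
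\item[\rm(b)] The surpluses can be split into groups of at most $k$ members, each group having nonnegative sum.
\end{enumerate}
\end{lemma}

\begin{proof}
List the primes in order of nonincreasing degree, repeating each $\chi$ consecutively $\sum_i\alpha_{\chi,i}$ times. Deal this list cyclically to the positions $1,\dots,r$, and let $t_\chi$ count the copies of $\chi$ in each position. The entries of $t_\chi$ differ by at most $1$, so $t_\chi\preceq\alpha_\chi$. The resulting $\delta$ is nonincreasing. Each item in position $1$, other than the first, has degree at most that of the preceding item in the list, which is in position $r$. Hence $\delta_1-\delta_r\le k$, and (a) follows.

For (b), use singletons if no surplus is negative. Otherwise, by \eqref{eq.surplus}, the surpluses lie in an interval $[-a,b]$ with $a,b\ge1$ and $a+b=k$. Adjoin copies of $-1$ until the total is zero. It suffices to split the enlarged list into groups of at most $k$ members with sum zero, and then to delete the adjoined entries.

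Zeros form singletons. Order the remaining entries by choosing a positive entry when the current partial sum is $\le0$, and a negative entry when it is $>0$. This is possible because the total is zero. All partial sums, including the initial $0$, lie among the $k$ integers in $(-a,b]$. If there are more than $k$ entries, two of the first $k+1$ partial sums coincide. This gives a nonempty group of at most $k$ entries with sum zero. Remove it and repeat.
\end{proof}

\subsection{The quasi-triangularization theorem}

\begin{theorem}[Quasi-Triangularization]\label{thm.QT}
Let $P$ be an $m\times n$ matrix polynomial of rank $r\ge1$ over an arbitrary field. There is a $Q\approx P$ whose submatrix in the last $r$ rows and first $r$ columns is regular and $k$-quasi-triangular. In particular, every regular matrix polynomial over every field is spectrally equivalent to a $k$-quasi-triangular one of the same size, grade, and degree.
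\end{theorem}

\begin{proof}
Take $\delta$ and the groups from Lemma~\ref{lem.balanced}. Divide the lower left $r\times r$ corner into diagonal blocks, one for each group. Put the pivots of each group on the antidiagonal of its block, with surpluses nonincreasing from lower left to upper right.

A closed set $S$ meets each of these antidiagonals in an initial segment. An initial segment of a nonincreasing sequence with nonnegative sum also has nonnegative sum. So the left side of \eqref{eq.main} is nonnegative. Every free column lies to the right of all pivots, and every free row lies above all pivots. Hence the right side of \eqref{eq.main} is zero unless $S$ contains all pivots, and in that case \eqref{eq.main} follows from \eqref{eq.surplus}.

Theorem~\ref{thm.real} gives $Q\approx P$ with this profile. Its corner contains $r$ pivots, so it is regular, and it is block upper triangular by \eqref{eq.zero}.
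\end{proof}

\begin{remark}
If $P$ is regular with no eigenvalue at $\infty$, multiplying $Q$ by the inverse of its leading coefficient preserves the block form and gives all off-diagonal entries degree less than $g$. This recovers the last assertion of \cite[Theorem~4.9]{ADHM}.

If $P$ has full row rank, then $Q=[\,R\ \ C\,]$ with $R$ regular and $k$-quasi-triangular. Suppose instead that $r<m\le n$, and that only the degree and the elementary divisors are to be kept, as in \cite{TTZ}. Add $\sum_l\eta_l$ to $\eps_p$ and discard $\eta$. The same proof realizes the resulting $r\times n$ data, and appending zero rows gives a form $\sm{R&C\\0&0}$ over any field.
\end{remark}

\subsection{Banded forms and square singular polynomials}

A matrix has \emph{lower bandwidth at most $\beta$} if its $(i,j)$ entry vanishes whenever $i-j>\beta$. Define
\begin{equation}\label{eq.beta}
 \mu=\min\{g,\ \max\{k-1,\ p+q\}\},\qquad \beta=\max\{0,\ q-p,\ \mu-p\},
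\end{equation}
and note that $q-p=m-n$.

\begin{theorem}[Banded Forms]\label{thm.band}
Let $P$ be a nonzero matrix polynomial of grade $g$ over an arbitrary field. There is a $Q\approx P$ of lower bandwidth at most $\beta$. Moreover:
\begin{enumerate}
\item[\rm(a)] if $P$ is square and singular, $Q$ can also be taken $(\beta+1)$-quasi-triangular;
\item[\rm(b)] if $P$ is regular, so that $\beta=\min\{g,k-1\}$, then $Q$ can also be taken $k$-quasi-triangular.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem.balanced}. We begin with $r$ pivots, $p$ free columns, and $q$ free rows whose positions are still to be chosen. They are labeled by the surpluses, the $\eps_l$, and the $\eta_l$. Call a pivot with positive surplus a \emph{supplier}. The \emph{takers}, in this order, are:
\begin{itemize}
\item the free columns with $\eps_l>0$, by increasing $l$, each with demand $\eps_l$;
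\item the pivots with negative surplus $\sigma$, each with demand $-\sigma$;
\item the free rows with $\eta_l>0$, by decreasing $l$, each with demand $\eta_l$.
\end{itemize}
By \eqref{eq.surplus}, the total demand equals the total surplus $H$ of the suppliers. Partition $\{1,\dots,H\}$ into consecutive intervals $I_1,\dots,I_N$ whose lengths are the surpluses of the suppliers. Partition it a second time into consecutive intervals $J_\omega$, one for each taker $\omega$ in the above order, whose lengths are the demands. Say that $\omega$ \emph{meets} $I_a$ if $J_\omega\cap I_a\ne\emptyset$.

At most $\mu$ takers meet any $I_a$. Indeed, their number is at most $|I_a|\le g$. It is at most $k-1$ if some surplus is negative, by Lemma~\ref{lem.balanced}(a), and it is at most $p+q$ otherwise.

\smallskip
\noindent\emph{The profile.} We list the rows from the top and the columns from the left, in stages. A pivot has both a row and a column, while a free node has only one of the two.
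\begin{itemize}
\item At stage $0$, place the pivots of surplus zero on the diagonal, and then list the free columns with $\eps_l=0$.
\item At stage $a=1,\dots,N$, list the column of the $a$th supplier, followed by the columns of the takers whose intervals end in $I_a$. Also list the rows of the takers whose intervals begin in $I_a$, followed by the row of the $a$th supplier. Takers are listed in their given order.
\item After stage $N$, list the free rows with $\eta_l=0$.
\end{itemize}
The labels of the free nodes are then in the order required by Theorem~\ref{thm.real}. If $\omega$ meets $I_a$, then $J_\omega$ begins no later than $I_a$ ends, and ends no earlier than $I_a$ begins. So there is an arc from the $a$th supplier to $\omega$, and we give it the flow $|I_a\cap J_\omega|$. This flow satisfies Theorem~\ref{thm.real}(b). Hence some $Q\approx P$ has the profile just constructed.

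\smallskip
\noindent\emph{The bandwidth.} Let $R_a$ and $C_a$ be the numbers of rows and columns listed by the end of stage $a$. Let $\rho_a$ and $\gamma_a$ be the numbers of free ones among them. By construction,
\begin{equation}\label{eq.RC}
 \text{every pivot in the first $C_a$ columns lies in the first $R_a$ rows.}
\end{equation}
For $a\ge1$, counting gives
\[
 R_a-C_{a-1}-1=\#\{\text{pivot takers that meet }I_a\}+\rho_a-\gamma_{a-1}.
\]
There are three cases.
\begin{itemize}
\item If only free columns meet $I_a$, then $\rho_a=0$, and the right side is at most $0$.
\item If only free rows meet $I_a$, then $\gamma_{a-1}=p$, and the right side is at most $q-p$.
\item Otherwise, exactly $\rho_a$ free rows and $p-\gamma_{a-1}$ free columns meet $I_a$. The right side is then the number of takers that meet $I_a$, minus $p$, and so is at most $\mu-p$.
\end{itemize}
In all cases,
\begin{equation}\label{eq.gap}
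 R_a-C_{a-1}\le\beta+1 .
\end{equation}
A pivot $(i,j)$ whose column is listed at stage $a\ge1$ has $i\le R_a$ and $j>C_{a-1}$, so $i-j\le\beta$. The remaining pivots lie on the diagonal. By \eqref{eq.zero}, $Q$ has lower bandwidth at most $\beta$.

\smallskip
\noindent\emph{Proof of {\rm(a)}.} Here $p=q\ge1$. We have $R_a-C_a=\theta_a+\rho_a-\gamma_a$, where $\theta_a\in\{0,1\}$ counts the pivot takers whose row has been listed by the end of stage $a$ but whose column has not. If $\theta_a=1$, then $\rho_a=0$ and $\gamma_a=p$. If $\rho_a>0$, then $\theta_a=0$ and $\gamma_a=p\ge\rho_a$. Thus $R_a\le C_a$ for all $a$.

Call $\ell\in\{0,\dots,n\}$ a \emph{cut} if no pivot $(i,j)$ has $j\le\ell<i$. All integers in $[0,R_0]$ are cuts. By \eqref{eq.RC}, so are all integers in each of the nonempty intervals $[R_a,C_a]$. Since $C_N=n$, inequality \eqref{eq.gap} shows that consecutive cuts differ by at most $\beta+1$. By \eqref{eq.zero}, the cuts partition $Q$ into a block upper triangular matrix with diagonal blocks of at most that size.

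\smallskip
\noindent\emph{Proof of {\rm(b)}.} The groups of Lemma~\ref{lem.balanced}(b) now have sum zero. Construct a profile and a flow as above for each group separately, and apply Theorem~\ref{thm.real} to their direct sum.
\end{proof}

Over any field, therefore, a square polynomial with $n-r\ge g$ is triangularizable, and a square singular quadratic is $2$-quasi-triangularizable, however large $k$ may be. This is possible because the eigenvalues of a singular triangular polynomial need not be visible on its diagonal. In Theorem~\ref{thm.QT}, by contrast, the determinant of the corner is a multiple of the product of all invariant polynomials.

\section{Optimal and attainable diagonal block sizes}\label{sec.sizes}

\subsection{Sharpness of the bounds}

The field in the next theorem may be $\bQ$ or any finite field. For $k=1$ it may be any field.

\begin{theorem}[Sharpness]\label{thm.sharp}
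Let $g,k\ge1$ and $p,q\ge0$, let $\beta$ be given by \eqref{eq.beta}, and suppose that $\bF$ has irreducible polynomials of all degrees up to $k$. There is a polynomial $P$ of degree and grade $g$, with right and left nullities $p$ and $q$ and with irreducible divisors of degree at most $k$, such that no $Q\approx P$ has lower bandwidth less than $\beta$. If $p=q$, every quasi-triangular $Q\approx P$ therefore has a diagonal block of size at least $\beta+1$.
\end{theorem}

\begin{proof}
Since $\mu=\max\{\min\{g,p+q\},\ \min\{g,k-1\}\}$, it suffices to give three examples.

\smallskip
\noindent\emph{The bound $\min\{g,p+q\}-p$.} Choose $0\le a\le p$ and $0\le b\le q$ with $a+b=\min\{g,p+q\}$. Let $P=\la^{g-a-b}uv^T$, where
\[
 u=(1,\la,\dots,\la^b,0,\dots,0)^T\in\bF[\la]^{q+1},\qquad
 v=(1,\la,\dots,\la^a,0,\dots,0)^T\in\bF[\la]^{p+1}.
\]
Exactly $q-b$ left and $p-a$ right minimal indices are zero. Thus any $Q\approx P$ has at least $b+1$ nonzero rows and at least $a+1$ nonzero columns. Since $Q$ has rank one, a nonzero row and a nonzero column always cross at a nonzero entry. So $Q_{ij}\ne0$ for some $i\ge b+1$ and $j\le p+1-a$, and then $i-j\ge a+b-p$.

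\smallskip
\noindent\emph{The bound $e-p$, where $e=\min\{g,k-1\}\ge1$.} Let $C$ be the companion matrix of an irreducible $\chi$ of degree $e+1$, and let
\[
 P=\la^{g-e}\adj(\la I-C)\oplus0_{q\times p}.
\]
Here $r=e+1$, $\alpha_\chi=(0,1,\dots,1)$, and $\alpha_\la=(g-e,\dots,g-e)$. All other partial multiplicities and all minimal indices are zero. Every admissible vector therefore has one surplus equal to $e$ and $e$ surpluses equal to $-1$.

Consider the profile of any $Q\approx P$, with $\delta$ as in Theorem~\ref{thm.real}(c). A pivot of surplus $-1$, together with the pivots below and to the left of it, forms a closed set. By \eqref{eq.main}, this set contains the pivot $(i,j)$ of surplus $e$. Hence $e$ pivots lie above and to the right of $(i,j)$. This gives $i\ge e+1$ and $j\le n-e=p+1$, so $i-j\ge e-p$. By \eqref{eq.zero}, the lower bandwidth of $Q$ is at least $e-p$.

\smallskip
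\noindent\emph{The bound $q-p$, when $q>p$.} Let $P=\la^{g-1}\sm{\la I_q&0\\ I_q&0}$, of size $2q\times(q+p)$. All its left minimal indices equal $1$, so no $Q\approx P$ has a zero row. A nonzero entry in the last row has $i-j\ge m-n=q-p$.
\end{proof}

\begin{example}
The quadratic $\sm{1&\la\\ \la&\la^2}$ has $k=1$, but over no field is it triangularizable with its minimal indices preserved. So the block size bound $k$ does not carry over verbatim to singular polynomials. The second example in the proof shows that Hessenberg forms can also fail to exist. If $C$ is the companion matrix of $\la^3-2$, the monic quadratic $\adj(\la I-C)$ has no spectrally equivalent quadratic Hessenberg form over $\bQ$.
\end{example}

\subsection{The attainable block sizes of a regular polynomial}

For $j=1,\dots,k$, let $f_j=\sum_{\deg\chi=j}\alpha_\chi$. Note that $\alpha_\infty$ contributes to $f_1$.

\begin{theorem}[Block Sizes]\label{thm.sizes}
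Let $P$ be a regular $n\times n$ polynomial of grade $g$ over an arbitrary field, and let $n=n_1+\dots+n_s$ with all $n_i\ge1$. There is a block upper triangular $Q\approx P$ with diagonal blocks of sizes $n_1,\dots,n_s$ if and only if there are $v_1,\dots,v_k\in\bN^n$ with $v_j\preceq f_j$ such that the sums of
\[
 v_1+2v_2+\dots+kv_k
\]
over consecutive groups of $n_1,\dots,n_s$ entries are $gn_1,\dots,gn_s$. In particular, $P$ is triangularizable if and only if $(g,\dots,g)=\sum_jjv_j$ for some $v_j\in\bN^n$ with $v_j\preceq f_j$.
\end{theorem}

\begin{proof}
We first show that the vectors $\sum_jjv_j$ are exactly the admissible vectors. If $t_\chi\preceq\alpha_\chi$, then $\sum_{\deg\chi=j}t_\chi\preceq f_j$, because all the $\alpha_\chi$ are nondecreasing. Conversely, any $v_j\preceq f_j$ arises from $f_j=\sum_{\deg\chi=j}\alpha_\chi$ by permutations and unit transfers. A permutation can be applied to all the summands. If one entry of a sum exceeds another, the same is true in some summand, and the unit transfer can be made in that summand. Hence $v_j=\sum_{\deg\chi=j}t_\chi$ with $t_\chi\preceq\alpha_\chi$.

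Suppose that $Q$ exists. Its profile is a block upper triangular permutation matrix, and is therefore block diagonal. The pivots of each block form a closed set, so their surpluses have nonnegative sum by \eqref{eq.main}. The total is zero, so each of these sums is zero, as required.

Conversely, suppose that the condition holds. The surpluses then fall into groups of sizes $n_1,\dots,n_s$, each with sum zero. The proof of Theorem~\ref{thm.QT}, applied to these groups, produces $Q$.
\end{proof}

When $\infty$ is not an eigenvalue, the criterion for triangularizability can also be deduced from \cite{Sa} and the degree reduction in \cite{TZ}. Explicit criteria for the real field, and for some cases in which the irreducible divisors have only two degrees, are given in \cite{TTZ} and \cite[Section~5.2]{ADHM}.

\begin{example}
Let $C$ be the companion matrix of an irreducible polynomial of degree $k\ge2$, and let $P=\la^{g-1}(\la I_k-C)$. Up to order, the only possible surpluses are $1,\dots,1,1-k$, and no proper nonempty subfamily has sum zero. So a block of size $k$ is unavoidable. The bound of Theorem~\ref{thm.QT} is thus sharp for every pair $g,k\ge1$. For $g\ge2$ coprime to $k$, this was shown in \cite[Example~5.1]{ADHM}.
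\end{example}

The search over the vectors $v_j$ in Theorem~\ref{thm.sizes} cannot be replaced by a polynomial-time test unless $\mathrm{P}=\mathrm{NP}$.

\begin{prop}
Deciding whether a monic matrix polynomial over $\bQ$ has a spectrally equivalent triangular form of the same degree is NP-hard.
\end{prop}

\begin{proof}
The problem \textsc{3-Partition} asks whether integers $a_1,\dots,a_{3n}$ in the interval $(g/4,g/2)$, with sum $ng$, can be split into $n$ groups of sum $g$. It is NP-complete even when the input is written in unary \cite{GJ}. Let $\ell_i$ be the $i$th prime number. The polynomials $\chi_i=\la^{a_i}-\ell_i$ are distinct, and they are irreducible by Eisenstein's criterion. Write
\[
 \prod_i\chi_i=\sum_{l=1}^n s_l\,\la^{(l-1)g},
\]
where $\deg s_l<g$ for $l<n$ and $s_n$ is monic of degree $g$. Let $P$ be the $n\times n$ matrix whose $l$th row is $\la^ge_l^T-e_{l+1}^T$ for $l<n$, and whose last row is $(s_1,\dots,s_n)$. It can be computed in polynomial time, it is monic of degree $g$, and its determinant is $\prod_i\chi_i$. Each $\alpha_{\chi_i}$ is therefore $(0,\dots,0,1)$, and the admissible vectors arise by distributing the $a_i$ among $n$ positions. By Theorem~\ref{thm.sizes}, $P$ is triangularizable exactly when the required partition exists.
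\end{proof}

\section{Conclusion}

The quasi-triangularization theorem of \cite{ADHM} holds over every field with no condition on the spectrum, and it extends to polynomials of any size and rank with all minimal indices preserved. Theorem~\ref{thm.real} determines the rank profiles, and hence the staircase patterns of zeros, that are compatible with given structural data. From it we obtained the attainable block sizes of each regular polynomial, together with the best general bounds on bandwidth and block size in terms of the degree, the nullities, and $k$.

Two questions are not addressed here. The gluing lemma is algebraic, and we do not know how to compute these forms in a numerically stable way. It would also be of interest to find an analogue of Theorem~\ref{thm.real} for symmetric or palindromic polynomials, in which the row and column operations cannot be chosen independently.

\end{document}
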